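\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Sparseness, folding, and regularity]{Sparseness, folding of vortex lines, and regularity of Navier--Stokes solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

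\begin{abstract}
We prove that a suitable weak solution of the three-dimensional Navier--Stokes equations cannot become singular unless its intense vortex lines fold. Precisely, the solution is regular if, at almost every time, some function with a fixed Lipschitz bound varies at least at unit speed along every vortex line in the region of large vorticity. The function may depend on time arbitrarily, the vorticity direction may turn through any angle, and no Type~I bound is assumed. As special cases, we allow an arbitrarily moving axis in the double cone criterion of Lei, Ren, and Tian, and we remove a restriction which they left open. The proof combines the sparseness argument of Albritton and Bradshaw with an unconditional bound, uniform in time, on the area of the level sets of the vorticity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the geometry of the vorticity $\omega=\curl u$ near a possible singularity of the Navier--Stokes equations
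\begin{equation}\label{eq:ns}
\p_t u-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0
\end{equation}
in three dimensions. Constantin and Fefferman~\cite{CF} discovered that coherence of the direction $\xi=\omega/|\omega|$ prevents blow-up. Recently, Lei, Ren, and Tian~\cite{LRT} obtained a scale-invariant criterion of this kind: a solution is regular if its large vorticity stays in one fixed double cone.

Their work leaves two questions. The first is whether it suffices, as in~\cite{CF}, to compare directions only \emph{at equal times} and only \emph{where the vorticity is large}. Their equal-time result \cite[Corollary 1.6]{LRT} needs a hypothesis at every point where $\omega\neq0$, and they explain that they cannot remove this restriction for lack of control on the region of small vorticity. The second is their heuristic suggestion that stretching alone may not produce a singularity, and that the twisting and folding of vortex tubes may be needed.

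We answer the first question affirmatively and prove a precise form of the second. Both follow from one criterion, which does not restrict the range of $\xi$ at all.

\subsection{Sparseness and vortex lines}

We begin with heuristics. A function is \emph{sparse at scale $\ell$} if the set where it is comparable to its maximum fills a small fraction of every ball of radius $\ell$. Albritton and Bradshaw~\cite{AB} observed that the heat flow lowers the maximum of such a function in a time of order $\ell^2$. If the nonlinearity is perturbative for that long, the maximum of the Navier--Stokes solution drops too, and there is no blow-up. They also showed how \emph{a priori} sparseness comes from Chebyshev's inequality.

For vorticity of size $N$, one needs sparseness at the diffusive scale $N^{-1/2}$. The known $L^1$ bound on $\omega$ gives only the scale $N^{-1/3}$. On the other hand, a bundle of vortex lines of bounded total flux which do not fold has mass $O(r)$ in a ball of radius $r$, and this gives exactly $N^{-1/2}$.

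Two things must be added. First, the flux must be bounded. Intense vortex lines begin and end on a level surface of $|\omega|$, so we need to bound the area of that surface. We obtain this from the \emph{a priori} sparseness of the set where the solution is rough. Second, $O(r)$ must be improved to $o(r)$. If unfolded lines are pinched through a point, they leave a region of space empty, and this contradicts unique continuation.

We now state the results. Write $Q_r(x,t)=B_r(x)\times(t-r^2,t)$ and $Q_r=Q_r(0,0)$. A \emph{vortex arc} is a compact piece of an integral curve of $\xi(\cdot,t)$.

\begin{definition}[Unfolded vorticity]\label{def:unfolded}
Let $K>0$ and $\Lambda\geq1$. A smooth vector field $\omega$ on a ball $B$ is \emph{$(K,\Lambda)$-unfolded in $B$} if there is a $\Lambda$-Lipschitz function $\theta:\R^3\to\R$ such that
\begin{equation}\label{eq:unfolded}
\len(\gamma)\leq|\theta(x)-\theta(y)|
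\end{equation}
for every vortex arc $\gamma\subset B\cap\{|\omega|>K\}$, where $x$ and $y$ are the endpoints of $\gamma$.
\end{definition}

For example, this holds if $|\nabla\theta|\leq\Lambda$ and $|\xi\cdot\nabla\theta|\geq1$ on $\{|\omega|>K\}$ for some $\theta\in C^1$. The function $\theta$ may increase along some lines and decrease along others, so antiparallel tubes are allowed. Recall that a suitable weak solution is smooth in space at almost every time.

\begin{theorem}[Regularity criterion]\label{thm:main}
Let $(u,p)$ be a suitable weak solution of~\eqref{eq:ns} in $Q_1$. Suppose that there are $K>0$ and $\Lambda\geq1$ such that $\omega(\cdot,t)$ is $(K,\Lambda)$-unfolded in $B_1$ for almost every $t\in(-1,0)$. Then $u\in L^\infty(Q_{1/2})$.
\end{theorem}

The constants $K$ and $\Lambda$ may be large. Nothing is assumed about the dependence of $\theta$ on $t$, not even measurability.

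\begin{corollary}\label{cor:cases}
Let $(u,p)$ be a suitable weak solution in $Q_1$, and fix $K>0$, $\delta\in(0,1)$, and $L\geq1$. Let $\Omega_t=\{x\in B_1:|\omega(x,t)|>K\}$. Then $u\in L^\infty(Q_{1/2})$ provided that, for almost every $t$, one of the following holds:
\begin{enumerate}
\item[(i)] there is a unit vector $e(t)$ with $|\xi(x,t)\times e(t)|\leq1-\delta$ for all $x\in\Omega_t$;
\item[(ii)] $|\xi(x,t)\times\xi(y,t)|\leq1-\delta$ for all $x,y\in\Omega_t$;
\item[(iii)] some $L$-bi-Lipschitz map $\Psi_t:\R^3\to\R^3$ sends each vortex arc in $\Omega_t$ into a line parallel to the $x_3$-axis.
\end{enumerate}
\end{corollary}

Case (i) with $e$ constant is \cite[Theorem 1.1]{LRT}. Case (ii) answers the first question above. Case (iii) lies beyond every cone condition; see Example~\ref{ex:spiral}.

By duality, Theorem~\ref{thm:main} says that intense vortex arcs near a singularity can be assembled into nearly closed loops. Reversing some of the tubes does not undo this.

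\begin{corollary}[Blow-up criterion]\label{cor:blowup}
Let $(u,p)$ be a suitable weak solution in $Q_1$ which is singular at $(0,0)$, and let $\epsilon\in(0,1)$. The following holds for a non-null set of times $t\in(-\epsilon^2,0)$. Orient each connected component of $\{x\in B_\epsilon:|\omega(x,t)|>1/\epsilon\}$ by either $\xi$ or $-\xi$, in any way. Then this set contains oriented vortex arcs $\gamma_1,\dots,\gamma_k$, with $\gamma_i$ running from $x_i$ to $y_i$, such that
\begin{equation}\label{eq:loop}
\sum_{i=1}^k|y_i-x_{i+1}|<\epsilon\sum_{i=1}^k\len(\gamma_i),\qquad x_{k+1}:=x_1.
\end{equation}
\end{corollary}

Our last theorem supplies the missing control on the region of small vorticity. It has no geometric hypothesis.

\begin{theorem}[\emph{A priori} area of level sets]\label{thm:area}
Let $(u,p)$ be a suitable weak solution in $Q_1$, and let $L>0$. For every $t\in[-3/4,0)$, $x_0\in\R^3$, $R\in(0,1]$, and $i\in\{1,2,3\}$,
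\begin{equation}\label{eq:area}
\int_{B_R(x_0)\cap B_{3/4}}|\nabla\omega_i(x,t)|\,\one_{\{|\omega_i(x,t)|\leq L\}}\,dx\leq CR^{1/21}.
\end{equation}
The constant depends only on $L$, $\|u\|_{L^{10/3}(Q_1)}$, and $\|p\|_{L^{3/2}(Q_1)}$.
\end{theorem}

The integrand is defined at regular points, hence for almost every $x$. By the coarea formula, the left side is the area of $\{\omega_i(\cdot,t)=s\}$ in the given region, integrated over $|s|\leq L$. We have not optimized the exponent.

\subsection{Existing literature}

The criterion of~\cite{CF} asks that $\xi$ be Lipschitz in space where $\omega$ is large. Beir\~ao da Veiga and Berselli~\cite{BB} lowered this to $C^{1/2}$, and smaller H\"older exponents are posed as a problem in~\cite{BdV}. Giga and Miura~\cite{GM} allowed any modulus of continuity under a Type~I bound; see also~\cite{BP}. Each of these hypotheses implies Corollary~\ref{cor:cases}(ii) on small balls. Other variants involve small angles~\cite{Ber} or, for critical point singularities, the mean oscillation of $\xi$~\cite{Gru26}.

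The closest work is~\cite{LRT}. We take from it the idea of flipping the sign of the vorticity to get an almost divergence-free field, and of passing from a flux bound to Type~I bounds. There, the flux is bounded, and then shown to decay, by means of an evolution equation for the flux through fixed planes. We have no such equation, since $\theta$ is rough in space and arbitrary in time. We use instead Theorem~\ref{thm:area}, a monotonicity inequality at a single time, and the unique continuation theorem of Escauriaza, Seregin, and \v{S}ver\'ak~\cite{ESS}.

Sparseness was introduced as a regularity criterion by Gruji\'c~\cite{Gru13} and applied to the vorticity in~\cite{BFG}. We follow the heat kernel approach of~\cite{AB}. The $L^1$ bound on $\omega$, and time-averaged bounds on the area of its level sets, are due to Constantin~\cite{Con}. For other \emph{a priori} estimates obtained from a local scale of regularity, see~\cite{Yang} and the references there.

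\section{Preliminaries}

The first lemma is the case $p=\infty$ of \cite[Lemma 2.1]{AB}, in the form we need.

\begin{lemma}\label{lem:heat}
Let $|f|\leq N$ on $\R^3$, and let $\ell=\bar\ell\sqrt\tau$. Suppose that
\[
|\{|f|>\beta N\}\cap B_\ell(x)|\leq\varepsilon|B_\ell|\quad\text{for all }x\in\R^3.
\]
Then $\|e^{\tau\Delta}f\|_{L^\infty}\leq(\beta+C\varepsilon\bar\ell^3+Ce^{-\bar\ell^2/8})N$, with $C$ absolute.
\end{lemma}

\begin{proof}
Split the convolution at $x$ into the parts over $\{|f|\leq\beta N\}$, over $\{|f|>\beta N\}\cap B_\ell(x)$, and over what remains, which lies outside $B_\ell(x)$. The heat kernel has mass $1$, is bounded by $C\tau^{-3/2}$, and has mass at most $Ce^{-\bar\ell^2/8}$ outside $B_\ell$.
\end{proof}

The second lemma uses Taylor approximation in the manner of Yomdin~\cite{Yom}.

\begin{lemma}\label{lem:taylor}
Let $I$ be a compact interval, $k\geq2$, and $f\in C^k(I)$ with $|f^{(k)}|\leq A$. Then, for $L>0$,
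\[
\int_I|f'|\,\one_{\{|f|\leq L\}}\leq4kL\big(1+|I|(A/L)^{1/k}\big).
\]
\end{lemma}

\begin{proof}
Divide $I$ into at most $1+|I|(A/L)^{1/k}$ intervals $J$ with $A|J|^k\leq L$. Let $P$ be the Taylor polynomial of degree $k-1$ at an endpoint of $J$. On $J$ we have $|f-P|\leq L$ and $|f'-P'|\leq L/|J|$. Since $P$ has at most $k-1$ intervals of monotonicity,
\[
\int_J|f'|\,\one_{\{|f|\leq L\}}\leq L+\int_J|P'|\,\one_{\{|P|\leq2L\}}\leq L+4L(k-1).\qedhere
\]
\end{proof}

A \emph{suitable weak solution} in $Q_1$ is a distributional solution with $u\in L^\infty_tL^2_x\cap L^2_tH^1_x(Q_1)$ and $p\in L^{3/2}(Q_1)$ which satisfies the local energy inequality. In particular, $u\in L^{10/3}(Q_1)$. A point $z\in B_1\times(-1,0]$ is \emph{regular} if $u$ is bounded in some $Q_r(z)$, and \emph{singular} otherwise. For cylinders $Q_r(x,t)$ in the domain, with the center suppressed from the notation, put
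\begin{gather*}
X(r)=\frac1{r^2}\int_{Q_r(x,t)}|u|^3,\qquad P(r)=\frac1{r^2}\int_{Q_r(x,t)}|p|^{3/2},\qquad Y=X+P,\\
E(r)=\frac1r\esssup_{t-r^2<s<t}\int_{B_r(x)}|u(\cdot,s)|^2+\frac1r\int_{Q_r(x,t)}|\nabla u|^2 .
\end{gather*}
We use the following known facts.

\begin{enumerate}
\item[(F1)] There is $\epsilon_0>0$ such that $Y(r)\leq\epsilon_0$ implies $|\nabla^ku|\leq C_kr^{-1-k}$ in $Q_{r/2}(x,t)$ for all $k\geq0$. See~\cite{CKN}, \cite[Proposition 2.1]{NRS}, and \cite[Lemma 2.2]{ESS}.
\item[(F2)] The singular set is relatively closed in $B_1\times(-1,0]$ and has zero one-dimensional parabolic Hausdorff measure. On compact subsets of its complement, $u$ and all its spatial derivatives are bounded and continuous. See~\cite{CKN,LS} and \cite[Chapter 6]{Ser}.
\item[(F3)] For $0<\kappa\leq1$,
\[
E(r/2)\leq C(1+Y(r)),\qquad P(\kappa r)\leq C\kappa P(r)+C\kappa^{-2}X(r).
\]
These follow from the local energy inequality and from splitting $p$ into a Calder\'on--Zygmund part and a harmonic part; see \cite[Chapter 6]{Ser}.
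\item[(F4)] If suitable weak solutions $(u_n,p_n)$ are bounded in $L^3\times L^{3/2}(Q_R)$, then along a subsequence $u_n\to v$ in $L^3(Q_{R'})$ and $p_n\rightharpoonup q$ in $L^{3/2}(Q_{R'})$ for all $R'<R$, and $(v,q)$ is suitable in $Q_{R'}$. See \cite[Theorem 2.2]{Lin} and \cite[Lemma 2.2]{ABa}.
\item[(F5)] Let the vector field $Z$, together with $\nabla Z$, $\nabla^2Z$, and $\p_tZ$, belong to $L^2(Q_r(y,0))$. Suppose that in this cylinder
\[
|\p_tZ-\Delta Z|\leq C(|Z|+|\nabla Z|),\qquad |Z(x,t)|\leq C_k(|x-y|+|t|^{1/2})^k\quad\text{for all }k.
\]
Then $Z(\cdot,0)=0$ in $B_r(y)$. See \cite[Theorem 4.1]{ESS}.
\end{enumerate}

We combine them as follows. The first half of the proof is the usual stability of regular points; compare \cite[Proposition 2.3]{ABa}.

\begin{lemma}\label{lem:limit}
Let $(u_n,p_n)$ be suitable weak solutions in $Q_{R_n}$, where $R_n\to\infty$. Suppose there is $Y_*$ such that $\limsup_nY_n(r)\leq Y_*$ for every cylinder $Q_r(y,0)$. Then there is a closed set $S\subset\R^3$ with $\cH^1(S)=0$ such that, along a subsequence, $\omega_n(\cdot,0)$ converges locally uniformly on $\R^3\setminus S$ to a field $\zeta$. If $\zeta$ vanishes on a nonempty open set, then $\zeta\equiv0$.
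\end{lemma}

\begin{proof}
Let $(v,q)$ be the limit given by (F4) and a diagonal argument, and set $Z=\curl v$. Let $S$ be the set of $y$ such that $(y,0)$ is singular for $v$. By (F2), $S$ is closed and $\cH^1(S)=0$.

Let $y\notin S$. For small $r$, strong convergence gives $\limsup_nX_n(r)\leq C_yr^3$ at $(y,0)$. By (F3),
\[
\limsup_nY_n(\kappa r)\leq C\kappa Y_*+C_y\kappa^{-2}r^3.
\]
Choosing $\kappa$ and then $r$ small makes this less than $\epsilon_0$. By (F1), every spatial derivative of $u_n$ is bounded, uniformly in large $n$, in a cylinder at $(y,0)$. The vorticity equation then bounds each $\p_t\nabla^k\omega_n$. Hence $\omega_n\to Z$ uniformly in the closed cylinder, and $\zeta=Z(\cdot,0)$.

Let $G$ be the interior of $\{y\notin S:\zeta(y)=0\}$. We claim that $G$ is closed in $\R^3\setminus S$. Let $y\in\overline G\setminus S$, and choose $r$ so that all spatial derivatives of $v$ are bounded in $Q_{3r}(y,0)$. Take a ball $B'\subset G\cap B_r(y)$ with center $y'$, and put
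\[
g_k(t)=\sum_{j\leq k}\|\nabla^jZ(\cdot,t)\|_{L^\infty(B')}.
\]
Since $g_k(0)=0$, the vorticity equation gives $g_k(t)\leq C_k\int_t^0g_{k+2}$. By iteration, $g_0(t)\leq C_j|t|^j$ for every $j$. Thus (F5) applies in $Q_{2r}(y',0)$, and $\zeta=0$ in $B_{2r}(y')$. So $y\in G$.

A closed $\cH^1$-null subset of $\R^3$ has connected complement. Therefore $G$ is either empty or all of $\R^3\setminus S$.
\end{proof}

\section{Main results}

\subsection{Level sets of the vorticity}

At a fixed time, the cubes of side $r$ on which (F1) fails are sparse: there are $O(r^{-5/3})$ of them. Every other cube contains level sets of area not much more than $r^2$. The proof works because $5/3<2$.

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Write $p=p_1+p_2$ with $p_1=(-\Delta)^{-1}\p_j\p_k(\one_{B_1}u_ju_k)$. Then
\[
g:=|u|^{10/3}+|p_1|^{5/3}\in L^1(Q_1),
\]
and $p_2$ is harmonic in $B_1$ for almost every time. Hence $\int_{-1}^0\|p_2\|_{L^\infty(B_{7/8})}^{3/2}\,dt\leq C$.

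Fix $t$. Consider dyadic cubes $q$ which meet $B_{3/4}$, with center $x_q$ and side $r\leq r_*\leq1/32$. Then $q\subset B_r(x_q)$ and $B_{2r}(x_q)\subset B_{7/8}$. Call $q$ \emph{bad} if
\[
\int_{Q_{2r}(x_q,t)}g>\epsilon_1r^{5/3},
\]
and \emph{good} otherwise. These cylinders have bounded overlap for each $r$. By Chebyshev's inequality,
\begin{equation}\label{eq:count}
\#\{\text{bad cubes of side }r\}\leq Cr^{-5/3}.
\end{equation}

If $q$ is good, H\"older's inequality gives $Y(2r)\leq C'\epsilon_1^{9/10}+Cr$ at $(x_q,t)$, with $C'$ absolute. We fix $\epsilon_1$ and $r_*$ so that this is at most $\epsilon_0$. By (F1), $|\nabla^7\omega(\cdot,t)|\leq Cr^{-9}$ on $q$. Apply Lemma~\ref{lem:taylor} with $k=7$ on the segments in $q$ parallel to each coordinate axis, and integrate in the other two variables. This gives
\begin{equation}\label{eq:goodcube}
\int_q|\nabla\omega_i|\,\one_{\{|\omega_i|\leq L\}}\,dx\leq Cr^2(1+r\cdot r^{-9/7})\leq Cr^{12/7}.
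\end{equation}

Let $r_0$ be the largest dyadic number not exceeding $\min(R,r_*)$. At most $C$ cubes of side $r_0$ meet $B_R(x_0)\cap B_{3/4}$. Keep the good ones. Subdivide the bad ones, discard the children which miss this set, and repeat.

By~\eqref{eq:count}, the bad cubes of side $r$ have total volume at most $Cr^{4/3}$. So the kept cubes cover $B_R(x_0)\cap B_{3/4}$ up to a null set. A kept cube of side $r<r_0$ has a bad parent, so for every $r\leq r_0$ at most $Cr^{-5/3}$ cubes of side $r$ are kept. By~\eqref{eq:goodcube}, the integral in~\eqref{eq:area} is at most
\[
C\sum_{\text{dyadic }r\leq r_0}r^{12/7-5/3}\leq CR^{1/21}.\qedhere
\]
\end{proof}

\subsection{Sparseness at the diffusive scale}

Assume the hypotheses of Theorem~\ref{thm:main}, and suppose for contradiction that $\overline{Q_{1/2}}$ contains a singular point. From now on, constants may depend on the solution and on $K$ and $\Lambda$.

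We first make the standard reduction to a first singular time. By (F2), the singular points in $\overline{B_{3/4}}\times[-3/4,0]$ have compact null images under $(x,t)\mapsto|x|$ and $(x,t)\mapsto t$. So there are $a$, $d$, $t_0$ with
\[
\tfrac12<a<a+4d<\tfrac34,\qquad -\tfrac34<t_0<-\tfrac14,
\]
such that none of these points has $a\leq|x|\leq a+4d$ or $t=t_0$. Let $T\in(t_0,0]$ be the first time after $t_0$ at which $B_a$ contains a singular point. Decrease $d$ so that $t_1:=t_0+d^2<T$, and put $B=B_{a+4d}$.

Then $u$ is regular on $\overline B\times[t_0,T)$, and all its spatial derivatives are bounded on the shell $(\overline B\setminus B_a)\times[t_0,T]$. Fix $\varphi\in C_c^\infty(B)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $B_{a+3d}$, and set
\[
w=\varphi\omega .
\]
Call $t\in[t_0,T)$ \emph{admissible} if $\omega(\cdot,t)$ is smooth and $(K,\Lambda)$-unfolded in $B_1$. Admissible times are dense.

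\begin{lemma}\label{lem:flux}
Let $t$ be admissible, and let $\theta$ be as in Definition~\ref{def:unfolded}. There is a field $W\in C_c^\infty(B;\R^3)$ such that
\begin{gather}
|W|\leq W\cdot\nabla\theta\quad\text{a.e.},\qquad |W|\leq|w(\cdot,t)|\leq|W|+2K,\label{eq:W}\\
\int_{B_R(x_0)}|\dv W|\,dx\leq CR^{1/21}\qquad(x_0\in\R^3,\ 0<R\leq1).\label{eq:divW}
\end{gather}
Moreover, for every $x_0\in\R^3$,
\begin{equation}\label{eq:mono}
\int_{\{|\theta(x)-\theta(x_0)|<|x-x_0|/2\}}\frac{|W(x)|}{|x-x_0|}\,dx\leq C .
\end{equation}
The constants are independent of $t$. Finally, there is $M$ such that
\begin{equation}\label{eq:morrey}
\int_{B_r(x_0)}|w(x,t)|\,dx\leq Mr\qquad\text{for all }x_0\in\R^3,\ r>0,\ t\in[t_0,T).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\Omega_t=B_1\cap\{|\omega|>K\}$, let $\gamma_x(s)$ be the integral curve of $\xi$ with $\gamma_x(0)=x$. By~\eqref{eq:unfolded}, the continuous function $\theta\circ\gamma_x$ is injective while $\gamma_x$ remains in $\Omega_t$, so it is strictly monotone. Put $\sigma(x)=1$ if it increases and $\sigma(x)=-1$ if it decreases.

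Near any given point, $\sigma(x)$ is the sign of the continuous nonvanishing function $\theta(\gamma_x(s))-\theta(x)$, for a small fixed $s>0$. So $\sigma$ is locally constant on $\Omega_t$. Wherever $\theta$ is differentiable in $\Omega_t$, \eqref{eq:unfolded} gives $\sigma\,\xi\cdot\nabla\theta\geq1$.

Choose a smooth $\Phi:[0,\infty)\to[0,1]$ with $\Phi=0$ on $[0,3K/2]$ and $\Phi=1$ on $[2K,\infty)$. Define $W=\sigma\Phi(|\omega|)w$ on $\Omega_t$ and $W=0$ elsewhere. Then $W$ is smooth and~\eqref{eq:W} holds. Since $\dv\omega=0$ and $\omega$ is bounded on the support of $\nabla\varphi$,
\[
|\dv W|\leq C\one_B\Big(1+\sum_i|\nabla\omega_i|\,\one_{\{|\omega_i|\leq2K\}}\Big).
\]
Thus~\eqref{eq:divW} follows from Theorem~\ref{thm:area}. In particular, every $\Theta\in W^{1,1}_{\rm loc}(\R^3)$ with $|\Theta|\leq1$ satisfies
\begin{equation}\label{eq:test}
\int W\cdot\nabla\Theta\,dx\leq\|\dv W\|_{L^1}\leq C.
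\end{equation}

Translate so that $x_0=0$ and $\theta(0)=0$, and write $H(s)=\max(-1,\min(1,s))$.

First take $\Theta=H(2\theta/|x|)$. It is bounded, and $|\nabla\Theta|\leq C/|x|$. On $\{|\theta|<|x|/2\}$,
\[
W\cdot\nabla\Theta=\frac2{|x|}\Big(W\cdot\nabla\theta-\frac{\theta}{|x|}\,W\cdot\frac x{|x|}\Big)\geq\frac{|W|}{|x|},
\]
and $\nabla\Theta=0$ almost everywhere outside this set. So~\eqref{eq:test} gives~\eqref{eq:mono}.

Next take $\Theta=H(\theta/(\Lambda r))$. Then $W\cdot\nabla\Theta\geq0$ almost everywhere, and $W\cdot\nabla\Theta\geq|W|/(\Lambda r)$ on $B_r$. Hence $\int_{B_r}|W|\leq Cr$. Since $w$ is supported in a fixed ball and $|w|\leq|W|+2K$, we obtain~\eqref{eq:morrey} at admissible times. It extends to all $t\in[t_0,T)$ by continuity.
\end{proof}

The bound~\eqref{eq:morrey} is critical. Its consequences for the velocity are of a familiar kind; compare~\cite{LRT} and \cite[Section 2]{ABa}.

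\begin{lemma}\label{lem:typeI}
For $t\in[t_0,T)$,
\begin{equation}\label{eq:usup}
\|u(\cdot,t)\|_{L^\infty(B)}\leq C\big(1+\|w(\cdot,t)\|_{L^\infty}^{1/2}\big).
\end{equation}
Moreover, there is $Y_*$ such that $Y(r)\leq Y_*$ for all cylinders $Q_r(x,t)$ with $x\in B_{a+2d}$, $t\in[t_1,T)$, and $r\leq d$.
\end{lemma}

\begin{proof}
Let $If(x)=\int|f(y)|\,|x-y|^{-2}\,dy$. Both $\curl(\varphi u)-w$ and $\dv(\varphi u)$ are bounded and supported in $B$. By the Biot--Savart law and the bound on the shell,
\[
|u|\leq C+CIw\quad\text{in }B.
\]
Let $|f|\leq|w|$, and let $\mathcal Mf$ be the Hardy--Littlewood maximal function. Following Hedberg~\cite{Hed}, split $If$ at radius $\rho$ and use~\eqref{eq:morrey} on the outer dyadic shells. This gives $If\leq C\rho\,\mathcal Mf+CM/\rho$, and hence $If\leq C(\mathcal Mf)^{1/2}$. Taking $f=w$ proves~\eqref{eq:usup}.

Now let $B_r(x)\subset B$ and $f=w\one_{B_{2r}(x)}$. By~\eqref{eq:morrey}, $I(w-f)\leq C/r$ on $B_r(x)$. The weak type $(1,1)$ inequality gives $|\{If>\lambda\}|\leq Cr\lambda^{-2}$. Integrating in $\lambda$, we find
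\[
\int_{B_r(x)}|u(\cdot,t)|^{9/5}\leq Cr^{6/5}\qquad(t_0\leq t<T).
\]
For the cylinders in the statement, combine this with $\|u\|_{L^3}^3\leq\|u\|_{L^{9/5}}^{9/7}\|u\|_{L^6}^{12/7}$, Sobolev's inequality, and H\"older's inequality in time. The result is $X(r)\leq CE(r)^{6/7}$.

By (F3), it follows that $X(r/2)\leq C(1+Y(r))^{6/7}$. For $\kappa\leq1/2$, the pressure estimate in (F3) then yields
\[
Y(\kappa r)\leq C\kappa P(r/2)+C\kappa^{-2}X(r/2)\leq C\kappa Y(r)+C\kappa^{-2}(1+Y(r))^{6/7}.
\]
Fix $\kappa$ small and use Young's inequality to get $Y(\kappa r)\leq\frac12Y(r)+C$. Since $Y(d)\leq C$ uniformly in the center, iteration completes the proof.
\end{proof}

We now improve~\eqref{eq:morrey} from $O(r)$ to $o(r)$. Define
\[
m(r)=\sup\Big\{\frac1r\int_{B_r(x)}|w(y,t)|\,dy\ :\ x\in\R^3,\ t\in[t_1,T)\Big\}.
\]

\begin{proposition}[\emph{A priori} sparseness]\label{prop:sparse}
We have $m(r)\to0$ as $r\to0$.
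\end{proposition}

\begin{proof}
Suppose not. By continuity in time and~\eqref{eq:W}, there are $\epsilon>0$, radii $r_n\to0$, points $x_n$, and admissible times $t_n\in[t_1,T)$ whose fields $W_n$ satisfy
\[
\int_{B_{r_n}(x_n)}|W_n|\geq\epsilon r_n.
\]
Since $w$ is bounded outside $B_a$, we have $x_n\in B_{a+d}$ for large $n$. Normalize the corresponding functions $\theta_n$ by $\theta_n(x_n)=0$.

\smallskip
\emph{Step 1: Choice of scale.}
Let $L_n=\exp(|\log r_n|^{1/2})$. The interval $[r_n^{1/2},r_n^{1/4}]$ contains $J_n\to\infty$ disjoint intervals of the form $(\rho/L_n,\rho L_n)$. For one of them, with $\rho=\rho_n$, the annulus $\{\rho_n/L_n<|x-x_n|<\rho_nL_n\}$ contributes at most $C/J_n$ to~\eqref{eq:mono}. Note that $\rho_n\to0$ and $\delta_n:=r_n/\rho_n\to0$. Rescale by
\[
u_n(y,s)=\rho_nu(x_n+\rho_ny,t_n+\rho_n^2s),\qquad p_n(y,s)=\rho_n^2p(x_n+\rho_ny,t_n+\rho_n^2s).
\]
Replace $W_n$ by $\rho_n^2W_n(x_n+\rho_ny)$ and $\theta_n$ by $\rho_n^{-1}\theta_n(x_n+\rho_ny)$, keeping the same names. Then $\theta_n$ is still $\Lambda$-Lipschitz and $|W_n|\leq W_n\cdot\nabla\theta_n$. On any fixed ball, for large $n$,
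\[
|W_n|\leq|\omega_n(\cdot,0)|\leq|W_n|+2K\rho_n^2 .
\]
By~\eqref{eq:divW} and the choice of $\rho_n$,
\begin{gather}
\int_{B_{\delta_n}}|W_n|\geq\epsilon\delta_n,\qquad\int_{B_3}|\dv W_n|\leq C\rho_n^{1/21}\to0,\label{eq:resc1}\\
\int_{\{|\theta_n|<|y|/2\}\cap\{1/L_n<|y|<L_n\}}\frac{|W_n|}{|y|}\,dy\to0.\label{eq:resc2}
\end{gather}
Lemma~\ref{lem:typeI} allows us to apply Lemma~\ref{lem:limit}, which provides $S$ and $\zeta$. Passing to a further subsequence, we may assume that $\theta_n$ converges locally uniformly to a Lipschitz function $\theta_\infty$ with $\theta_\infty(0)=0$.

\smallskip
\emph{Step 2: The flux reaches the unit scale.}
We claim that every closed interval $I$ of positive length contained in $[1,2]$ or in $[-2,-1]$ satisfies
\begin{equation}\label{eq:persist}
\liminf_{n\to\infty}\int_{B_3\cap\{\theta_n\in I\}}|\omega_n(y,0)|\,dy\geq\frac{\epsilon|I|}{2\Lambda^2}.
\end{equation}
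Replacing $(W_n,\theta_n)$ by $(-W_n,-\theta_n)$ if necessary, we may assume that $I\subset[1,2]$. We take $n$ large and drop it from the notation.

Let $h_0$ and $h$ rise linearly from $0$ to $1$ across $[-\Lambda\delta,\Lambda\delta]$ and across $I$, respectively. Let $g$ fall linearly from $1$ to $0$ across $[2\Lambda\delta,3\Lambda\delta]$. All three functions are extended as constants on either side. Put
\[
\eta=h_0(\theta)-h(\theta),\qquad\chi=g(|y|-\theta).
\]
Both functions take values in $[0,1]$. The Lipschitz function $\eta\chi$ is supported in $\{\theta\leq2,\ |y|\leq\theta+3\Lambda\delta\}\subset B_3$. Since $W\cdot\nabla(|y|-\theta)\leq0$ and $g'\leq0$, we have $W\cdot\nabla\chi\geq0$. Testing $\dv W$ against $\eta\chi$ therefore gives
\[
\int\chi\,h_0'(\theta)\,W\cdot\nabla\theta\leq\int\chi\,h'(\theta)\,W\cdot\nabla\theta+\int_{B_3}|\dv W|.
\]
On $B_\delta$ we have $\chi=1$ and $h_0'(\theta)=1/(2\Lambda\delta)$. So the left side is at least $\epsilon/(2\Lambda)$, by~\eqref{eq:resc1}. The first term on the right is at most $\Lambda|I|^{-1}\int_{B_3\cap\{\theta\in I\}}|W|$, and the second tends to zero. This proves~\eqref{eq:persist}.

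\smallskip
\emph{Step 3: The limit vanishes.}
By~\eqref{eq:persist}, $\theta_\infty$ takes both a positive and a negative value. As $\R^3\setminus\{0\}$ is connected, $\theta_\infty(y_0)=0$ for some $y_0\neq0$. A small fixed ball $B'$ around $y_0$ then lies in the domain of integration of~\eqref{eq:resc2} for all large $n$. Hence $\int_{B'}|\omega_n(y,0)|\,dy\to0$, and $\zeta=0$ on the nonempty open set $B'\setminus S$. By Lemma~\ref{lem:limit}, $\zeta\equiv0$.

Finally, $\theta_\infty$ is Lipschitz and $\cH^1(S)=0$, so $\theta_\infty(S\cap\overline{B_3})$ is a compact null subset of $\R$. Choose a closed interval $I'\subset[1,2]$ of positive length which avoids it, and let $I$ be the middle third of $I'$. For large $n$,
\[
B_3\cap\{\theta_n\in I\}\subset\overline{B_3}\cap\{\theta_\infty\in I'\}.
\]
The right side is a compact subset of $\R^3\setminus S$, so $\omega_n(\cdot,0)\to0$ uniformly on it. This contradicts~\eqref{eq:persist}.
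\end{proof}

\subsection{The regularity and blow-up criteria}

It remains to run the argument of~\cite{AB} on the localized vorticity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We continue with the above notation. There is a singular point in $B_a\times\{T\}$. By~\eqref{eq:usup}, the continuous function $\|w(\cdot,t)\|_{L^\infty}$ is unbounded on $[t_1,T)$. For large $N$, let $t_N$ be the first time in $[t_1,T)$ at which it equals $N$. Then $t_N\to T$, and
\[
|w|\leq N,\qquad|u|\leq C\sqrt N\qquad\text{on }B\times[t_1,t_N].
\]
The vorticity equation gives
\[
\p_tw-\Delta w=\curl(u\times w)+F,\qquad F=-2\nabla\varphi\cdot\nabla\omega-\omega\Delta\varphi-\nabla\varphi\times(u\times\omega).
\]
The term $F$ is supported in the shell, so it is bounded. Let $\tau=c/N$, with $c>0$ to be fixed. For large $N$ we have $t_N-\tau\geq t_1$, and Duhamel's formula gives
\[
N\leq\|e^{\tau\Delta}w(\cdot,t_N-\tau)\|_{L^\infty}+C\sqrt\tau\,N^{3/2}+C\tau.
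\]
Fix $c$ so that the middle term is at most $N/4$.

Next fix $\bar\ell$ so that $Ce^{-\bar\ell^2/8}\leq1/8$ in Lemma~\ref{lem:heat}, and let $\ell=\bar\ell\sqrt\tau$. By Chebyshev's inequality, for every $x$,
\[
\frac{|\{|w(\cdot,t_N-\tau)|>N/8\}\cap B_\ell(x)|}{|B_\ell|}\leq\frac{Cm(\ell)}{N\ell^2}=\frac{Cm(\ell)}{c\bar\ell^2}.
\]
By Proposition~\ref{prop:sparse}, the right side tends to zero as $N\to\infty$. Lemma~\ref{lem:heat} with $\beta=1/8$ then shows that $\|e^{\tau\Delta}w(\cdot,t_N-\tau)\|_{L^\infty}\leq N/2$ for large $N$. We arrive at $N\leq3N/4+C/N$, which is false for large $N$.

Hence $\overline{Q_{1/2}}$ contains no singular point, and $u$ is bounded there by (F2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blowup}]
Suppose not. Then for almost every $t\in(-\epsilon^2,0)$ there is a choice of orientations for which~\eqref{eq:loop} fails for every finite sequence of oriented arcs. We use the classical construction of a potential from cyclic inequalities~\cite{Roc}. With $y_0=0$, set
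\[
\theta(x)=\sup\Big\{\sum_{i=1}^k\len(\gamma_i)-\frac1\epsilon\sum_{i=1}^k|y_{i-1}-x_i|-\frac1\epsilon|y_k-x|\Big\},
\]
where the supremum is over all $k\geq0$ and all such sequences.

The failure of~\eqref{eq:loop} and the triangle inequality give $\theta(x)\leq|x|/\epsilon$. So $\theta$ is finite and $\epsilon^{-1}$-Lipschitz. If $\gamma$ is an oriented arc from $x$ to $y$, then appending it to any sequence shows that $\theta(y)\geq\theta(x)+\len(\gamma)$.

Thus $\omega(\cdot,t)$ is $(\epsilon^{-1},\epsilon^{-1})$-unfolded in $B_\epsilon$ for almost every $t\in(-\epsilon^2,0)$. After rescaling, Theorem~\ref{thm:main} shows that $(0,0)$ is regular, a contradiction.
\end{proof}

\section{Examples}

We first check that the three geometries in Corollary~\ref{cor:cases} are unfolded.

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
Fix a time at which $\omega$ is smooth in $B_1$. We may assume that $\Omega_t$ is nonempty.

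In case (i), $|\xi\cdot e(t)|^2\geq1-(1-\delta)^2\geq\delta$ on $\Omega_t$. By continuity, $\xi\cdot e(t)$ has one sign along each vortex arc in $\Omega_t$. So~\eqref{eq:unfolded} holds with $\theta(x)=\delta^{-1/2}\,x\cdot e(t)$.

Case (ii) reduces to (i) by taking $e(t)=\xi(y,t)$ for any $y\in\Omega_t$.

In case (iii), let $\theta=L\,\Psi_t\cdot e_3$, which is $L^2$-Lipschitz. Along a vortex arc in $\Omega_t$, the map $\Psi_t$ is continuous, locally injective, and takes values in a vertical line. So $\theta$ is monotone along the arc. For any two points $x,y$ of the arc,
\[
|x-y|\leq L|\Psi_t(x)-\Psi_t(y)|=|\theta(x)-\theta(y)|.
\]
Summing over partitions of the arc gives~\eqref{eq:unfolded}.

Theorem~\ref{thm:main} now applies with $\Lambda=\max(\delta^{-1/2},L^2)$.
\end{proof}

The next example shows that Definition~\ref{def:unfolded} is strictly weaker than any cone condition, even at a single time.

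\begin{example}\label{ex:spiral}
Let $\mathsf R(\alpha)$ be the rotation by angle $\alpha$ about the $x_1$-axis. For $\nu>0$, set
\[
\Xi(x)=\mathsf R\big(\tfrac12\log(\nu^2+|x|^2)\big)x .
\]
This map rotates each sphere about the origin rigidly. It is smooth, volume preserving, and $2$-bi-Lipschitz for every $\nu$. Given a smooth $f(x_1,x_2)$ with $|f(0)|>K$, define
\[
\omega(\Xi(x))=f(x_1,x_2)\,\p_3\Xi(x).
\]
Then $\omega$ is divergence free, and $\Xi^{-1}$ sends its vortex lines into vertical lines. So $\omega$ is $(K,4)$-unfolded, uniformly in $\nu$ and $f$.

On the curve $\Xi(se_3)$, $0<s<r$, we have $|\omega|>K$, and $\xi$ rotates in the plane $x_1=0$ through an angle of at least $\log(r/\nu)$. When $\nu\ll r$, the directions of the large vorticity in $B_r$ therefore cover a great circle. They then meet every great circle, and lie in no double cone.
\end{example}

\begin{remark}
Definition~\ref{def:unfolded} asks for one function $\theta$ serving all intense vortex lines at a given time. It implies that each of them is a chord-arc curve: $\len(\gamma)\leq\Lambda|x-y|$. We do not know whether this condition on individual lines already implies regularity. Our proof uses the common function $\theta$ in Step 3 of Proposition~\ref{prop:sparse}, to separate the lines entering a pinch from those leaving it.
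\end{remark}

\end{document}
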